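\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
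\newcommand{\wot}{\textsc{wot}}
\newcommand{\ran}{\operatorname{Ran}}

\begin{document}

\title[Irreducible $n$-tuples and $n$ relations]
{Irreducible $n$-tuples of matrices are defined by $n$ relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an irreducible $n$-tuple of $d\times d$ matrices over an
algebraically closed field. We show that the ideal of non-commuting
polynomials vanishing at $A$ is generated, as a two-sided ideal, by
$n$ elements and by no fewer. Consequently every maximal ideal of
finite codimension in an $n$-generated algebra has $n$ generators.
For a strictly contractive complex $n$-tuple, the kernel of the
associated representation of the non-commutative analytic Toeplitz
algebra requires exactly $n$ generators as a \wot-closed ideal. This
answers a question of Davidson, Kribs and Shpigel, whose bound was
$1+(n-1)d^2$.
\end{abstract}
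\maketitle

Davidson, Kribs and Shpigel \cite{DKS} classified the isometric
dilations of contractive $n$-tuples of matrices, and then used the
non-commutative analytic Toeplitz algebra $\fL_n$ to study similarity.
An irreducible $n$-tuple $A$ of $d\times d$ matrices with $\|A\|<1$
determines a representation $\Phi_A$ of $\fL_n$, and the kernel of
$\Phi_A$ determines $A$ up to similarity. They found $1+(n-1)d^2$
generators for this kernel as a right ideal, and so obtained that many
polynomial equations characterizing the similarity class. They observed
that matrix units give $n+O(d^2)$ equations, and asked for better
bounds on the number of generators as a two-sided ideal.

Other complete similarity invariants are available. These include the
algorithm of Friedland \cite{Fri}, and the ranks of linear pencils,
which separate all similarity orbits by a theorem of Derksen, Klep,
Makam and Vol\v{c}i\v{c} \cite{DKMV}. The question about generators is
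of a different kind. It asks for the shortest presentation of the
matrix algebra on a \emph{prescribed} generating set.

Short presentations on well chosen generating sets have been studied
by several authors. Agnarsson, Amitsur and Robson \cite{AAR} showed
that two relations suffice to recognize a ring as a matrix ring.
Petrenko and Sidki \cite{PS} gave presentations of the ring of
$d\times d$ integer matrices. The closest result to ours is due to
Kassabov \cite{Kas}, who showed that this ring is
\[
 \bbZ\langle x,y \mid x^d=y^d=0,\ xy+y^{d-1}x^{d-1}=1\rangle ,
\]
and that any presentation of it has at least as many relations as
generators. His presentation already yields the bound $n+3$ in the
question above. One writes $x$ and $y$ as polynomials in $A$, imposes
the three relations, and adds $n$ more expressing each $A_i$ in terms
of $x$ and $y$.

The purpose of this paper is to determine the exact number. It is $n$,
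for every $d$ and every irreducible $n$-tuple. When $d=1$, this is the
familiar fact that a point of affine $n$-space is cut out by $n$
equations. For larger $d$, the similarity orbit has codimension
$(n-1)d^2+1$, so the first $n-1$ matrix equations can at best leave one
parameter undetermined. Our equations must therefore do two things at
once: produce a system of matrix units, and fix all the entries of
the generators with respect to it.

The scope of the result should be stated plainly. It is a sharp answer
to one question from \cite{DKS}, and it does not extend the structure
theory of that paper. We treat only irreducible $n$-tuples, and we do
not bound the degrees of the $n$ polynomials. In particular we say
nothing about Paz's conjecture on the length of matrix algebras; see
\cite{VGSA} for the current bound.

\section{Background}

Throughout, $\bbF$ is an algebraically closed field and $n\ge2$. Let
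$\fP=\bbF\langle z_1,\dots,z_n\rangle$ be the algebra of polynomials
in $n$ non-commuting variables, and let $\fM_d$ be the algebra of
$d\times d$ matrices. An $n$-tuple $A=(A_1,\dots,A_n)$ acting on
$\V=\bbF^d$ is \emph{irreducible} if it has no non-zero proper
invariant subspace. By Burnside's Theorem, this means that
$p\mapsto p(A)$ maps $\fP$ onto $\fM_d$. We write
\[
 \fJ=\{p\in\fP: p(A)=0\}.
\]
All modules are left modules. Every $\fP$-module annihilated by $\fJ$
is a direct sum of copies of $\V$. The number of copies is its
\emph{length}.

We need two standard facts about $\fP$. First, every submodule of a
free module is free, and free modules have a well defined rank
\cite{Cohn}. Second, a left ideal of codimension $d$ is free of rank
$(n-1)d+1$. This is the Schreier formula of Lewin \cite{Lew}.

An element $y$ of a free module $F$ of finite rank is \emph{primitive}
if $\phi(y)=1$ for some module map $\phi:F\to\fP$. In that case
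$F=\fP y\oplus\ker\phi$, and $\ker\phi$ is free of rank one less than
that of $F$.

When $\bbF=\bbC$, let $L=(L_1,\dots,L_n)$ be the left creation
operators on Fock space, and let $\fL_n$ be the unital \wot-closed
algebra that they generate. Each $X\in\fL_n$ has a Fourier series
$\sum_w a_wL_w$ indexed by words, whose Ces\`aro means converge
strongly to $X$ \cite{DP1}. Write
$\|B\|=\|\sum_i B_iB_i^*\|^{1/2}$. An $n$-tuple $B$ of matrices with
$\|B\|<1$ determines a \wot-continuous representation $\Phi_B$ of
$\fL_n$ with $\Phi_B(L_i)=B_i$; see \cite{DP2,DKS}. It is given by
\[
 \Phi_B(X)=\sum_{k\ge0}\ \sum_{|w|=k}a_wB_w .
\]
The $k$th term has norm at most $\|X\|\,\|B\|^k$. Hence $\Phi_B(X)$ is
a holomorphic function of $B$ on the set where $\|B\|<1$.

\section{Main Results}

\begin{thm}\label{main}
Let $A$ be an irreducible $n$-tuple of $d\times d$ matrices over
$\bbF$. Then there are $f_1,\dots,f_n\in\fP$ which generate $\fJ$ as
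a two-sided ideal. No set of $n-1$ elements generates $\fJ$.
\end{thm}

The lower bound is a dimension count, and its analogue over $\bbZ$
is in \cite{Kas}. The content of the theorem is the upper bound, which
passes at once to quotients of $\fP$.

\begin{cor}\label{fg}
In a unital $\bbF$-algebra generated by $n$ elements, every maximal
two-sided ideal of finite codimension is generated by $n$ elements.
\end{cor}

Over $\bbC$ we obtain the answer to the question of \cite{DKS}.

\begin{thm}\label{toeplitz}
Let $A$ be an irreducible complex $n$-tuple with $\|A\|<1$. Then
$\ker\Phi_A$ is generated as a \wot-closed two-sided ideal of $\fL_n$
by $f_1(L),\dots,f_n(L)$. It is not generated in this sense by any
$n-1$ elements of $\fL_n$.
\end{thm}

The equations $f_j=0$ also determine $A$ among operators on an
arbitrary Hilbert space, and they detect the corresponding finitely
correlated representation of the Cuntz algebra. These consequences are
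proved in Section~\ref{S:similarity}.

Here is an outline of the proof. Fix a non-zero vector $\xi\in\V$. Its
annihilator $\fI$ is a left ideal of rank $(n-1)d+1$. Choose a
polynomial $U$ whose value at $A$ is a rank one idempotent with range
$\bbF\xi$, and take $f_1=U^2-U$. It then suffices to force $\fI U=0$,
and to force the ideal generated by $U$ to contain $1$. A relation
$pU=0$ occupies one column of a matrix equation, and the other $n-1$
equations have $(n-1)d$ columns between them. However, all but one
entry of one column is needed to create the matrix units. This leaves
$(n-1)d-1$ columns and a single entry, with which to impose $(n-1)d+1$
relations.

We make up the shortage by choosing $U$ so that $\fI$ has a basis
containing both $U-1$ and an element of the form $Uu$. The relation
$(U-1)U=0$ is just $f_1=0$, and the relation $UuU=0$ occupies a single
entry. Such a $U$ is constructed in Sections~\ref{S:extension}
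and~\ref{S:basis}, and the equations are assembled in
Section~\ref{S:packing}.

When $d=1$, the ideal $\fJ$ is generated by the polynomials $z_i-A_i$.
So in Sections~\ref{S:extension}--\ref{S:packing} we assume that $A$
is irreducible and $d\ge2$. An invertible linear change of the
variables $z_i$ is an automorphism of $\fP$, so we are free to make
one.

\section{An Extension by a Free Module}\label{S:extension}

Let $\eps_1,\dots,\eps_n$ be the standard basis of $\bbF^n$. We think
of the tensor $\eps_i\otimes w$ in $\bbF^n\otimes\V$ as the operation
of applying $A_i$ to $w$. The first step is to show that irreducibility
can be witnessed without using all of these operations.

Given a subspace $\E$ of $\bbF^n\otimes\V$ and a vector $v\in\V$, let
$[v]$ be the smallest subspace $\W$ containing $v$ such that
\[
 w\in\W \ \text{ and }\ \eps_i\otimes w\in\E
 \quad\Longrightarrow\quad A_iw\in\W .
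\]
If $v'\in[v]$, then $[v']\subset[v]$. We say that a subspace $\W$ is
\emph{reached from $v$} by a list of tensors if $\W\subset[v]$ whenever
$\E$ contains the list.

Every non-zero proper subspace contains a vector $w$ which is moved out
of it by some $A_i$. Adding such tensors $\eps_i\otimes w$ one at a
time, we see that from any $v\ne0$, and for any $1\le k\le d$, some
$k$-dimensional subspace is reached by $k-1$ tensors.

\begin{lem}\label{edges}
After a linear change of variables, there are a scalar $\lambda$,
non-zero vectors $\xi,\xi'\in\V$ and a proper subspace $\E$ of
$\bbF^n\otimes\V$ such that
\begin{enumerate}
\item $A_1\xi=\lambda\xi$, and $\eta:=(A_1-\lambda)\xi'$ is non-zero;
\item $\eps_1\otimes\xi$ and $\eps_1\otimes\xi'$ belong to $\E$;
\item $[\xi]=[\eta]=\V$.
\end{enumerate}
\end{lem}

\Prf Since $n\ge2$, it is enough to find $\E$ spanned by at most
$2d-1$ tensors.

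Suppose first that $A_1$ is not diagonalizable. Choose $\lambda$,
$\xi$ and $\xi'$ satisfying (1) with $\eta=\xi$. Take the two tensors
in (2), together with $d-1$ tensors which reach $\V$ from $\xi$. The
total is $d+1\le 2d-1$.

If $d=2$, we can always arrange to be in this case. Indeed, two of the
matrices, say $A_1$ and $A_2$, are linearly independent modulo the
scalars. The discriminant of the characteristic polynomial of
$t_1A_1+t_2A_2$ is a quadratic form in $(t_1,t_2)$, so it has a
non-trivial zero. The corresponding matrix is non-scalar and has only
one eigenvalue.

We may therefore suppose that $d\ge3$, and that $A_1$ is
diagonalizable and non-scalar. We will take $\xi$ and $\xi'$ to be
eigenvectors for different eigenvalues, so that $\eta$ is a non-zero
multiple of $\xi'$. Consider the following condition.
\begin{itemize}
\item[$(*)$] From some eigenvector $\xi'$, at most $d-2$ tensors reach
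a subspace containing an eigenvector $\xi$ for a different eigenvalue.
\end{itemize}
If $(*)$ holds, add $d-1$ tensors which reach $\V$ from $\xi$, and the
two tensors in (2). The total is at most $2d-1$. Also
$[\eta]=[\xi']\supset[\xi]=\V$, as required.

If $A_1$ has a multiple eigenvalue $\lambda$, then $(*)$ holds. For we
may take an eigenvector $\xi'$ for another eigenvalue and reach a
hyperplane from it, and this hyperplane meets $\ker(A_1-\lambda)$
non-trivially.

Finally, suppose that $A_1$ has $d$ distinct eigenvalues. For each
eigenvector $v$, choose $i(v)$ with $A_{i(v)}v\notin\bbF v$. Let
$\W_v$ be the smallest $A_1$-invariant subspace containing $v$ and
$A_{i(v)}v$. It is spanned by eigenvectors and has dimension at least
two. It is reached from $v$ by $\eps_{i(v)}\otimes v$ together with
$\dim\W_v-2$ tensors of the form $\eps_1\otimes w$. So if some $\W_v$
is proper, then $(*)$ holds. Otherwise take any two independent
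eigenvectors $\xi$ and $\xi'$, and let $\E$ be spanned by
\[
 \eps_1\otimes\V,\qquad \eps_{i(\xi)}\otimes\xi,\qquad
 \eps_{i(\xi')}\otimes\xi' .
\]
Then (1)--(3) hold, and $\dim\E\le d+2\le2d-1$.
\bx

Fix the data of Lemma~\ref{edges}. For a linear functional $\theta$ on
$\bbF^n\otimes\V$, put $\theta_i(v)=\theta(\eps_i\otimes v)$. Make
$\M_\theta=\V\oplus\fP$ into a $\fP$-module by setting
\[
 z_i(v,r)=\bigl(A_iv,\ \theta_i(v)+z_ir\bigr).
\]
The element $g=(0,1)$ generates the free submodule $\fP g=0\oplus\fP$,
and the quotient by this submodule is $\V$.

Now choose $\theta\ne0$ vanishing on $\E$, and write
\[
 \M=\M_\theta,\qquad m=(\xi,0),\qquad m'=(\xi',0),\qquad a=z_1-\lambda .
\]
By (1) and (2) of Lemma~\ref{edges}, we have $am=0$ and $am'=(\eta,0)$.

\begin{lem}\label{generate}
Each of $m$ and $am'$ generates $\M$.
\end{lem}

\Prf Let $v$ be $\xi$ or $\eta$, and let $\W$ consist of those $w$ for
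which $(w,0)\in\fP(v,0)$. If $w\in\W$ and $\eps_i\otimes w\in\E$, then
$z_i(w,0)=(A_iw,0)$, so that $A_iw\in\W$. Hence $\W\supset[v]=\V$. Now
choose $i$ and $w$ with $\theta_i(w)\ne0$. Then
\[
 z_i(w,0)-(A_iw,0)=\theta_i(w)\,g ,
\]
and so $g$ also belongs to $\fP(v,0)$.
\bx

The next proof uses the kernel-or-range argument familiar from Laffey's
theorem on rank one commutators \cite{Laf,RR}.

\begin{lem}\label{rankone}
$\fJ\M=\fP g$. Consequently there are $h,h'\in\fJ$ such that
\[
 hm=g \qquad\text{and}\qquad h'am'=g .
\]
\end{lem}

\Prf Since $\fJ$ annihilates $\V$, we have $\fJ\M\subset\fP g$. Suppose
that $g\notin\fJ\M$. As $\M/\fJ\M$ is a direct sum of copies of $\V$,
there is a module map $\psi:\M\to\V$ such that $q:=\psi(g)\ne0$. Define
a linear map on $\V$ by $Tv=\psi(v,0)$. Applying $\psi$ to $z_i(v,0)$
gives
\begin{equation}\label{comm}
 A_iTv-TA_iv=\theta_i(v)\,q
 \qquad\text{for } v\in\V \text{ and } 1\le i\le n .
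\end{equation}
Subtracting an eigenvalue from $T$ does not affect \eqref{comm}, so we
may suppose that $T$ is singular. Also $T\ne0$, because $\theta\ne0$
and $q\ne0$.

If every $\theta_i$ vanishes on $\ker T$, then \eqref{comm} shows that
$\ker T$ is invariant for $A$. Otherwise, applying \eqref{comm} to a
suitable $v\in\ker T$ shows that $q\in\ran T$. Then \eqref{comm} shows
that $\ran T$ is invariant for $A$. Either conclusion contradicts
irreducibility. Thus $\fJ\M=\fP g$.

Since $\fJ$ is a two-sided ideal, Lemma~\ref{generate} gives
$\fJ m=\fJ\fP m=\fJ\M$, and likewise $\fJ am'=\fJ\M$. Both therefore
contain $g$.
\bx

\section{A Basis for the Annihilator of a Vector}\label{S:basis}

Let $\fI=\{p\in\fP:p(A)\xi=0\}$, and put $N=(n-1)d$. Then $\fI$
contains $\fJ$ and is free of rank $N+1$. Lemma~\ref{rankone} allows us
to prescribe the action of a polynomial on $m$ and $m'$ without
changing its value at $A$. To control one more coordinate in $\fI$, we
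use the following lifting lemma.

\begin{lem}\label{lift}
Let $k\ge2$, and let $\beta$ be a module map from $\fP^k$ into a module
of length at most $d$ which is annihilated by $\fJ$. Then $\ker\beta$
contains a primitive element.
\end{lem}

\Prf The map $\beta$ factors through $\fM_d^{\,k}$, which we regard as
the space of $d\times kd$ matrices. A submodule of this space consists
of all matrices whose rows lie in a fixed subspace of $\bbF^{kd}$, and
its length is the dimension of that subspace. The kernel of the induced
map has length at least $kd-d\ge d$. So it contains a matrix $X$ of
rank $d$.

As $kd>d$, there is a matrix $G\in\mathrm{SL}_{kd}(\bbF)$ whose first
$d$ rows form $X$. This group is generated by the $k\times k$ elementary
matrices over $\fM_d$. Indeed, it is generated by the scalar elementary
matrices, and those supported in a diagonal block are commutators of
ones supported off the diagonal blocks. Every elementary matrix over
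$\fM_d$ lifts to an elementary matrix over $\fP$. Hence $G$ lifts to an
invertible $k\times k$ matrix over $\fP$. Its first row is primitive
and lies in $\ker\beta$.
\bx

\begin{thm}\label{basis}
There are polynomials $U$ and $u$ such that $U(A)$ is a rank one
idempotent with range $\bbF\xi$, and $\fI$ has a basis of the form
\[
 Uu,\quad U-1,\quad p_1,\ \dots,\ p_{N-1}.
\]
\end{thm}

\Prf For $p\in\fI$, the element $pm$ lies in $\fP g$. So the formula
$pm=\phi(p)g$ defines a module map $\phi:\fI\to\fP$. Since $\phi(h)=1$,
the kernel
\[
 \fI'=\{p\in\fP:pm=0\}
\]
is free of rank $N$. It contains $a$.

Moreover, $a$ is primitive in $\fI'$. To see this, choose a functional
$\theta'$ with $\theta'_1(\xi)=1$, and define $\phi'$ from
$\M_{\theta'}$ in the same way that $\phi$ was defined from $\M$. Then
$\phi'(a)=1$. Hence $\fI'=\fP a\oplus F$, where $F$ is free of rank
$N-1\ge1$.

Evaluation at $A$ induces a module map
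\[
 \beta:F\longrightarrow\{X\in\fM_d:X\xi=0\}\big/\fM_d\,a(A).
\]
Since $a(A)\ne0$, the target has length at most $d-2$. If $N-1\ge2$,
then Lemma~\ref{lift} provides a primitive element $y$ of $F$ in
$\ker\beta$. If $N-1=1$, then $d=2$ and the target is zero, so we let
$y$ be a generator of $F$. In either case there is a module map
$\phi_1:\fI'\to\fP$ with
\[
 \phi_1(a)=0\qquad\text{and}\qquad\phi_1(y)=1 ,
\]
and there is a polynomial $s$ such that $y-sa\in\fJ$. It follows that
$(y-sa)m'=rg$ for some $r\in\fP$. Put $y'=y-sa-rh'a$. Then
\begin{equation}\label{yprime}
 y'\in\fJ,\qquad y'm=y'm'=0,\qquad\phi_1(y')=1 .
\end{equation}

The vectors $\xi$ and $\xi'$ are linearly independent, since $a(A)$
annihilates the first but not the second. Let $e$ be a rank one
idempotent with $e\xi=\xi$ and $e\xi'=0$, and choose $U_0\in\fP$ with
$U_0(A)=e$. We correct $U_0$ three times by elements of $\fJ$.

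First, $U_0m=m+r_0g$ for some $r_0\in\fP$. So $U_1=U_0-r_0h$ satisfies
$U_1m=m$. Next, $U_1m'=r_1g$ for some $r_1\in\fP$, because $e\xi'=0$.
Since $am=0$, the polynomial $U_2=U_1+(1-r_1)h'a$ satisfies
\[
 U_2m=m\qquad\text{and}\qquad U_2m'=g .
\]
In particular, $U_2-1\in\fI'$. Finally, set
\[
 U=U_2+\bigl(1-\phi_1(U_2-1)\bigr)y' .
\]
By \eqref{yprime}, we have
\[
 U(A)=e,\qquad Um=m,\qquad Um'=g,\qquad\phi_1(U-1)=1 .
\]

By Lemma~\ref{generate}, there is a polynomial $u$ with $um=m'$. Then
$Uum=g$. This says that $Uu\in\fI$ and $\phi(Uu)=1$. Therefore
\[
 \fI=\fP\,Uu\oplus\fI'=\fP\,Uu\oplus\fP(U-1)\oplus\ker\phi_1 .
\]
The last summand is free of rank $N-1$.
\bx

\section{Packing the Relations}\label{S:packing}

Storing several relations in different entries of one matrix equation
is a familiar device. Here the matrix units are not available at the
outset. We arrange that each one, once constructed, exposes the
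relation needed to construct the next.

Let $U$, $u$ and $p_1,\dots,p_{N-1}$ be as in Theorem~\ref{basis}.
Choose matrix units $e_{jk}$ for $\fM_d$ with $e_{11}=U(A)$. For
$2\le j\le d$, choose polynomials $u_j$ and $v_j$ with $u_j(A)=e_{j1}$
and $v_j(A)=e_{1j}$. Put $X_1=Y_1=U$ and $P_1=1-U$, and for
$2\le j\le d$ define
\[
 X_j=P_{j-1}u_jU,\qquad Y_j=Uv_jP_{j-1},\qquad P_j=P_{j-1}-X_jY_j .
\]
By induction,
\[
 X_j(A)=e_{j1},\qquad Y_j(A)=e_{1j},\qquad
 P_j(A)=I-e_{11}-\dots-e_{jj} .
\]
The recursion can be written as
\[
 P_j=(1-X_jUv_j)P_{j-1}=P_{j-1}(1-u_jUY_j).
\]
Hence, whenever $k<l\le d$,
\begin{equation}\label{nest}
 X_l\in P_k\fP,\qquad Y_l\in\fP P_k,\qquad P_l\in\fP P_k .
\end{equation}

Since $N-1=(n-1)d-1$, we may relabel $p_1,\dots,p_{N-1}$ as $p_{ij}$,
where $2\le i\le n$, $1\le j\le d$ and $(i,j)\ne(2,1)$. The omitted
position is filled by
\[
 c=\sum_{j=1}^{d-1}X_j\,(Y_{j+1}X_{j+1}-U)\ +\ X_d\,uU .
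\]
The $n$ relations are
\begin{align*}
 f_1&=U^2-U,\\
 f_2&=c+\sum_{j=2}^{d}p_{2j}Y_j+P_d,\\
 f_i&=\sum_{j=1}^{d}p_{ij}Y_j\qquad\text{for } 3\le i\le n .
\end{align*}
They belong to $\fJ$. Indeed, $p(A)e_{1j}=0$ for every $p\in\fI$. In
particular $e_{11}u(A)e_{11}=0$, which gives $c(A)=0$. Also $P_d(A)=0$.

Let $\fQ$ be the quotient of $\fP$ by the two-sided ideal generated by
$f_1,\dots,f_n$. We use the same symbols for polynomials and their
images in $\fQ$.

\begin{lem}\label{decode}
The following identities hold in $\fQ$:
\[
 UuU=0,\qquad p_{ij}U=0,\qquad\sum_{j=1}^dX_jY_j=1 .
\]
\end{lem}

\Prf Since $U$ is idempotent in $\fQ$, we have $X_jU=X_j$, $UY_j=Y_j$,
$cU=c$ and
\[
 P_k=1-\sum_{j=1}^kX_jY_j .
\]
By \eqref{nest} and $P_1U=0$, we have $P_dU=0$ and $Y_jU=0$ for
$j\ge2$. Thus $f_2U=c$, and so $c=0$.

We prove by induction on $k$ that
\begin{equation}\label{units}
 Y_iX_j=\delta_{ij}U\qquad\text{for } 1\le i,j\le k .
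\end{equation}
For $k=1$ this is the relation $U^2=U$. Suppose that it holds for some
$k<d$. Then $Y_iP_k=0=P_kX_i$ for $i\le k$. By \eqref{nest},
\[
 Y_iX_l=0=Y_lX_i\qquad\text{for } i\le k<l\le d .
\]
Multiply the equation $c=0$ on the left by $Y_k$. Only the term with
$j=k$ survives, and we obtain
\[
 0=U(Y_{k+1}X_{k+1}-U)=Y_{k+1}X_{k+1}-U .
\]
This establishes \eqref{units} for $k+1$, and hence for $k=d$.

Now $0=Y_dc=UuU$. Also $P_dX_j=0$ for every $j$. Therefore
$0=f_iX_j=p_{ij}U$ whenever $p_{ij}$ is defined. Consequently
$p_{ij}Y_j=p_{ij}UY_j=0$, and the relation $f_2=0$ reduces to $P_d=0$.
\bx

\noindent\textbf{Proof of Theorem~\ref{main}.}
By Lemma~\ref{decode} and the relation $f_1=0$, each element $p$ of the
basis in Theorem~\ref{basis} satisfies $pU=0$ in $\fQ$. Hence
$\fI U=0$ in $\fQ$. Let $q\in\fJ$. Each $X_j$ lies in $\fP U$, and
$q\fP\subset\fJ\subset\fI$. So $qX_j=0$ in $\fQ$, and therefore
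\[
 q=\sum_{j=1}^d qX_jY_j=0\quad\text{in }\fQ .
\]
Thus $f_1,\dots,f_n$ generate $\fJ$.

For the lower bound, let $d\ge1$ and suppose that $k$ polynomials
generate $\fJ$. Their common zero set in $\fM_d^{\,n}$ is non-empty and
is defined by $kd^2$ scalar equations. So it has dimension at least
$(n-k)d^2$. Any point $B$ of this set determines a unital homomorphism
from $\fP/\fJ\simeq\fM_d$ into $\fM_d$ taking $A_i$ to $B_i$.Such a homomorphism is inner, so the zero set is the similarity orbit
of $A$. This orbit has dimension $d^2-1$, and hence $k\ge n$.
\bx

\noindent\textbf{Proof of Corollary~\ref{fg}.}
The algebra is a quotient of $\fP$. Since $\bbF$ is algebraically
closed, its quotient by the given maximal ideal is isomorphic to some
$\fM_d$. So the preimage of this ideal in $\fP$ is the ideal $\fJ$ of
an irreducible $n$-tuple, and the images of $f_1,\dots,f_n$ are the
required generators.
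\bx

\section{Similarity}\label{S:similarity}

From now on $\bbF=\bbC$, the $n$-tuple $A$ is irreducible, and
$f_1,\dots,f_n$ are generators of $\fJ$. We first note that no
restriction on the size or the norm of a solution is needed.

\begin{cor}\label{operators}
An $n$-tuple $T$ of bounded operators on a Hilbert space $\H$ satisfies
$f_j(T)=0$ for $1\le j\le n$ if and only if $T$ is similar to
$A\otimes I_\K$ for some Hilbert space $\K$. In particular, an
$n$-tuple of $d\times d$ matrices satisfies these equations if and
only if it is similar to $A$.
\end{cor}

\Prf If the equations hold, there is a unital homomorphism $\pi$ from
$\fM_d$ into the operators on $\H$ with $\pi(A_i)=T_i$. Let $e_{jk}$ be
the matrix units for the standard basis $e_1,\dots,e_d$, and put
$\K=\ran\pi(e_{11})$. The map
\[
 \sum_je_j\otimes x_j\longmapsto\sum_j\pi(e_{j1})x_j
\]
from $\bbC^d\otimes\K$ to $\H$ has the bounded inverse
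$x\mapsto\sum_je_j\otimes\pi(e_{1j})x$. It intertwines $X\otimes I_\K$
with $\pi(X)$ for every $X\in\fM_d$. The converse is clear.
\bx

\noindent\textbf{Proof of Theorem~\ref{toeplitz}.}
Let $X\in\ker\Phi_A$, and let $q_k(L)$ be the Ces\`aro means of its
Fourier series. Then $q_k(A)\to\Phi_A(X)=0$. Fix a linear map
$\gamma:\fM_d\to\fP$ which is a right inverse for evaluation at $A$,
and put $r_k=\gamma(q_k(A))$. Then $\|r_k(L)\|\to0$, since $\fM_d$ is
finite dimensional. The polynomials $q_k-r_k$ belong to $\fJ$, and
their values at $L$ converge strongly to $X$. By Theorem~\ref{main},
$X$ lies in the \wot-closed ideal generated by $f_1(L),\dots,f_n(L)$.

Now take any $n-1$ elements $Z_1,\dots,Z_{n-1}$ of $\ker\Phi_A$.
Consider the set of $B\in\fM_d^{\,n}$ such that $\|B\|<1$ and
$\Phi_B(Z_j)=0$ for all $j$. It contains $A$ and is defined by
$(n-1)d^2$ holomorphic equations, so it has dimension at least $d^2$.
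The similarity orbit of $A$ has dimension $d^2-1$. Hence the set
contains some $B$ which is not similar to $A$. The \wot-closed ideal
$\ker\Phi_B$ contains every $Z_j$, but by Corollary~\ref{operators} it
does not contain every $f_j(L)$. So the $Z_j$ do not generate
$\ker\Phi_A$.
\bx

When $\sum_iA_iA_i^*=I$, the minimal isometric dilation of $A$ is an
irreducible finitely correlated representation $\sigma_A$ of the Cuntz
algebra \cite{DKS}. The same $n$ polynomials detect it. We use the fact
that the minimal isometric dilations of two similar contractive
$n$-tuples of matrices have unitarily equivalent Cuntz parts
\cite[Corollary~7.3]{DKS}.

\begin{cor}\label{cuntz}
Suppose that $\sum_iA_iA_i^*=I$. Let $S$ be an $n$-tuple of isometries
on $\H$ with pairwise orthogonal ranges. Then $\sigma_A$ is unitarily
equivalent to a direct summand of $S$ if and only if the subspaces
$S_wf_j(S)\H$, for all words $w$ and $1\le j\le n$, fail to span a
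dense subspace of $\H$.
\end{cor}

\Prf Let $\N$ be the orthogonal complement of these subspaces. It is
invariant for each $S_i^*$, and the compression $T$ of $S$ to $\N$
satisfies $f_j(T)=0$ for all $j$.

Suppose that $\N\ne\{0\}$. By Corollary~\ref{operators}, $\N$ contains
a $d$-dimensional subspace $\N_0$, invariant for each $S_i^*$, such
that the compression $B$ of $S$ to $\N_0$ is similar to $A$. The
closed span of the subspaces $S_w\N_0$ reduces $S$, and the restriction
of $S$ to it is the minimal isometric dilation of $B$. By the result
just quoted, its Cuntz part is unitarily equivalent to $\sigma_A$.

Conversely, suppose that $\sigma_A$ is a summand of $S$. Then $\H$
contains a copy of $\V$ which is invariant for each $S_i^*$ and on
which $S$ compresses to $A$. We have
$P_\V S_wf_j(S)=A_wf_j(A)P_\V=0$. So $\V\subset\N$.
\bx

\begin{eg}
In small cases the relations can be written down directly. The last
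example in \cite{DKS} is the pair
\[
 A_1=\begin{bmatrix}0&1/2\\1/2&0\end{bmatrix},\qquad
 A_2=\begin{bmatrix}1/2&0\\0&0\end{bmatrix},
\]
for which three relations are given there. Put
\[
 s=2z_1,\qquad e=2z_2,\qquad e'=1-e,\qquad b=ese',\qquad b'=e'se .
\]
Then $\fJ$ is generated by
\[
 e^2-e\qquad\text{and}\qquad bb'+b'b-1+esb+e'sb' .
\]
Both polynomials vanish at $A$. Modulo the first, $e$ and $e'$ are
complementary idempotents, and the four corners of the second relation
read
\[
 bb'=e,\qquad b'b=e',\qquad(ese)\,b=0,\qquad(e'se')\,b'=0 .
\]
So $e,b,b',e'$ are matrix units. Multiplying the last two equations on
the right by $b'$ and $b$ respectively gives $ese=e'se'=0$. Hence
$s=b+b'$, and the quotient algebra is $\fM_2$.
\end{eg}

\begin{rem}
Irreducibility cannot simply be dropped. The tuple
$A_i=e_{i+1,1}$, $1\le i\le n$, in $\fM_{n+1}$ has as its ideal the
span of all words of length at least two. Comparing the quadratic terms
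shows that this ideal needs $n^2$ generators. We do not know whether
$n$ generators suffice for every direct sum of irreducible $n$-tuples.
\end{rem}

\end{document}
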